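\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title[Mean square -- hyperbolic circle problem]{On the mean square in the hyperbolic circle problem and the clustering of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e(s)$ be the normalized remainder in the hyperbolic circle problem. We prove that its mean square over $[T,2T]$ is $O(\log T)$ for every cofinite group and every pair of points, where $O(T)$ was known. On the diagonal we show that, for almost every centre, $e(s)$ is the sum of a term independent of the centre and a function with finite variance and a limiting distribution. For cocompact groups, boundedness of the mean square at almost every centre is then equivalent to an explicit estimate for close pairs of eigenvalues. That estimate remains open.
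\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\leq\mathrm{PSL}(2,\RR)$ be a cofinite Fuchsian group acting on the hyperbolic plane $\HH$, with distance $d$ and area measure $\mu$. For $z,w\in\HH$ put
\[N(s,z,w)=\sharp\{\gamma\in\Gamma\mid d(z,\gamma w)\leq s\}.\]
Let $\phi_j$ be real orthonormal eigenfunctions spanning the discrete spectrum of the Laplacian on $\Gamma\backslash\HH$, with eigenvalues $1/4+t_j^2$, where $t_j\geq0$ or $t_j\in(0,i/2]$. The Eisenstein series of the cusps $\mathfrak a$ enter through the smooth, real and even function
\[\mathcal E(t)=\sum_{\mathfrak a}E_{\mathfrak a}(z,1/2+it)\overline{E_{\mathfrak a}(w,1/2+it)}.\]
As in \cite{CR}, the main term is
\begin{align*}
M(s,z,w)={}&\frac{\pi e^s}{\mu(\Gamma\backslash\HH)}+\sqrt\pi\sum_{t_j\in(0,i/2)}\frac{\Gamma(|t_j|)}{\Gamma(3/2+|t_j|)}e^{s(1/2+|t_j|)}\phi_j(z)\phi_j(w)\\
&+4\big(s+2(\log2-1)\big)e^{s/2}\sum_{t_j=0}\phi_j(z)\phi_j(w)+e^{s/2}\mathcal E(0),
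\end{align*}
and the normalized remainder is
\[e(s,z,w)=e^{-s/2}\big(N(s,z,w)-M(s,z,w)\big).\]
Selberg's bound reads $e(s,z,w)\ll e^{s/6}$, and one expects $e(s,z,w)\ll e^{\eps s}$.

Cram\'er \cite{Cra} showed that the Euclidean analogue of $e$ has a finite variance. Phillips and Rudnick \cite[Section 3.8]{PR} raised the same question in the hyperbolic plane, for $z=w$: does
\[\mathcal V(T)=\frac1T\int_T^{2T}e(s,z,w)^2\,ds\]
tend to a finite limit?

For arbitrary $\Gamma,z,w$, Chamizo \cite{Cha} proved $\mathcal V(T)\ll T^2$ and Cherubini \cite{Che} proved $\mathcal V(T)\ll T$. Chatzakos, Cherubini, Lester and Risager \cite{CCLR} obtained $T^{3/4}$ for the modular group at Heegner points of different squarefree discriminants. Chatzakos and Dimakis \cite{CD} obtained $\log T$ for cocompact groups, fixed $w$ and almost every $z$. They point out that their method reaches neither a prescribed pair nor the diagonal. All these bounds are proved on intervals of bounded length, and on such intervals the diagonal mean square of a cocompact group is unbounded \cite{CD}.

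Cherubini and Risager \cite{CR} showed, under a hypothesis on the Eisenstein series, that the fractional integrals of $e$ of order $0<\alpha<1$ have finite variance and a limiting distribution. For the variance of $e$ itself they proposed the value
\begin{equation}\label{V}
V=\frac12\sideset{}{'}\sum_{t_j>0}|r(t_j)|^2b_j(z,w)^2,\qquad r(t)=\frac{2\sqrt\pi\,\Gamma(it)}{\Gamma(3/2+it)}.
\end{equation}
Here $b_j(z,w)=\sum_{t_{j'}=t_j}\phi_{j'}(z)\phi_{j'}(w)$, and the prime restricts a sum to distinct $t_j$.

Our first result concerns the unsmoothed remainder and has no exceptional points.

\begin{teo}\label{thm:log}
Let $\Gamma$ be cofinite and $z,w\in\HH$. For $T\geq3$ and $1\leq L\leq T$,
\[\frac1L\int_T^{T+L}e(s,z,w)^2\,ds\ll\log T+\frac TL,\]
uniformly for $z,w$ in compact sets. In particular $\mathcal V(T)\ll\log T$.
\end{teo}

\begin{rmk}
Write $X=e^s$. By Chebyshev's inequality, $N-M\ll X^{1/2}(\log\log X)^{1/2+\eps}$ for all $s$ outside a set of density zero. This holds for every $\Gamma$, $z$ and $w$.
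\end{rmk}

On the diagonal we can identify the order of magnitude. Define a signed measure on $(0,\infty)$ by
\[\nu_{z,w}=\sum_{t_j>0}\phi_j(z)\phi_j(w)\,\delta_{t_j}+\frac1{2\pi}\mathbf 1_{t\geq1}\,\mathcal E(t)\,dt,\]
and put $\nu_z=\nu_{z,z}\geq0$. Fix a compact set $\Omega\subset\Gamma\backslash\HH$ of positive measure. We write $e_\Omega(s)$, $\nu_\Omega$ and $b_j(\Omega)$ for the averages of $e(s,z,z)$, $\nu_z$ and $b_j(z,z)$ over $z\in\Omega$.

\begin{definition}
For a positive measure $\nu$ on $(0,\infty)$ let
\[P(\nu,T)=\iint_{\substack{1\leq t,t'\leq e^T\\|t-t'|\leq1/T}}\frac{d\nu(t)\,d\nu(t')}{(tt')^{3/2}}.\]
\end{definition}

\begin{teo}\label{thm:order}
Let $\Gamma$ be cofinite and $z\in\HH$. For $T\geq3$,
\[1+\frac1T\int_0^Te(s,z,z)^2\,ds\asymp1+P(\nu_z,T).\]
The same holds for $e_\Omega$ and $\nu_\Omega$.
\end{teo}

The next theorem answers the question of Phillips and Rudnick, almost everywhere, for the part of the remainder that depends on the centre. A real function $u$ has a \emph{limiting distribution} if there is a probability measure $m$ with $T^{-1}\int_0^Tf(u(s))\,ds\to\int f\,dm$ for all bounded continuous $f$.

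\begin{teo}\label{thm:centre}
Let $\Gamma$ be cofinite. For almost every $z\in\HH$,
\[\lim_{T\to\infty}\frac1T\int_T^{2T}\big(e(s,z,z)-e_\Omega(s)\big)^2ds=\frac12\sideset{}{'}\sum_{t_j>0}|r(t_j)|^2\big(b_j(z,z)-b_j(\Omega)\big)^2<\infty,\]
and $e(s,z,z)-e_\Omega(s)$ has a limiting distribution.
\end{teo}

Thus the diagonal mean square is bounded either at almost every centre or at almost none. For cocompact groups the eigenvalues alone decide which case occurs.

\begin{teo}\label{thm:eigen}
Let $\Gamma$ be cocompact.
\begin{enumerate}
\item For almost every $z$ we have, with constants depending on $z$,
\[1+\frac1T\int_0^Te(s,z,z)^2\,ds\asymp1+\sum_{\substack{1\leq t_j,t_\ell\leq e^T\\|t_j-t_\ell|\leq1/T}}(t_jt_\ell)^{-3/2}.\]
\item Suppose that for some $\eps>0$
\begin{equation}\label{weyl}
\sharp\{0<t_j\leq t\}=\frac{\mu(\Gamma\backslash\HH)}{4\pi}t^2+O\Big(\frac t{\log t\,(\log\log t)^{1+\eps}}\Big).
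\end{equation}
Then for almost every $z$ the function $e(s,z,z)$ has the finite variance \eqref{V} and a limiting distribution.
\item Let $D(R)$ count the distinct $t_j\in[R,2R)$. If $\mathcal V(T)$ is bounded at one point $z=w$, then $\sum_{n\geq n_0}2^n/D(2^n)<\infty$ for some $n_0$. In particular
\[\limsup_{R\to\infty}\frac{D(R)}{R\log R\,\log\log R}=\infty.\]
\end{enumerate}
\end{teo}

\begin{rmk}
We do not prove that the variance of $e(s,z,z)$ is finite. To our knowledge the best general remainder in Weyl's law is B\'erard's $O(t/\log t)$ \cite{Ber}, which gives only $D(R)\gg R\log R$. Parts (2) and (3) locate the problem of Phillips and Rudnick at an iterated logarithm beyond these two bounds.
\end{rmk}

\begin{rmk}
In Cram\'er's method each range $2^n\leq t<2^{n+1}$ contributes $O(1)$ to the mean square. Combining Gallagher's lemma \cite{Gal} with B\'erard's argument reduces this to $O(1/n)$, whence Theorem \ref{thm:log}. The main work is in Section \ref{sec:fluct}, where we save almost another factor $n$ for $\nu_z-\nu_\Omega$.

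That saving comes from the spectral gap, as does Zelditch's logarithmic rate of quantum ergodicity \cite{Zel}. We need it on windows of length $1/\log t$, for test functions that are only square integrable, and uniformly over all partitions of the window. Averages over the diagonal were studied earlier by Petridis and Risager \cite{PeR} and by Bir\'o \cite{Bir}.
\end{rmk}

\section{Preliminaries}

Implied constants may depend on $\Gamma$ and on the compact sets under consideration. For a smooth compactly supported point-pair invariant $k(d(z,w))$ with Selberg--Harish-Chandra transform $h$, the pre-trace formula \cite[Theorem 7.4]{Iwa} states that
\[\sum_{\gamma\in\Gamma}k(d(z,\gamma w))=\sum_jh(t_j)\phi_j(z)\phi_j(w)+\frac1{2\pi}\int_0^\infty h(t)\mathcal E(t)\,dt.\]
In terms of $\varphi_t(\rho)=P_{-1/2+it}(\cosh\rho)$ we have
\begin{equation}\label{shc}
h(t)=2\pi\int_0^\infty k(\rho)\varphi_t(\rho)\sinh\rho\,d\rho,\qquad k(\rho)=\frac1{2\pi}\int_0^\infty h(t)\varphi_t(\rho)\,t\tanh(\pi t)\,dt.
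\end{equation}
We use three classical facts about $\varphi_t$. For real $t$ we have $|\varphi_t|\leq1$. For $|\Im t|\leq1/2-\kappa$, with $0<\kappa<1/2$, we have $\varphi_t(\rho)\ll_\kappa e^{-\kappa\rho}$. For $t\geq1$ and $\rho>0$,
\begin{equation}\label{hilb}
\varphi_t(\rho)=\Big(\frac2{\pi t\sinh\rho}\Big)^{1/2}\Big(\cos(t\rho-\pi/4)+O\Big(\frac{1+\rho^{-1}}t\Big)\Big).
\end{equation}

Let $y(z)\geq1$ be one plus the invariant height of $z$, with $y=1$ if $\Gamma$ is cocompact. By \cite[Proposition 7.2, Corollary 2.12]{Iwa}, for all $z$ and $R\geq1$,
\begin{equation}\label{localweyl}
\nu_z((0,R])\ll R^2+R\,y(z),\qquad N(1,z,z)\ll y(z).
\end{equation}
For fixed $z$ we have $\nu_z((0,R])\sim c_zR^2$ with $c_z>0$ \cite[Lemma 2.3]{PR}. Note also that $|\nu_{z,w}|\leq(\nu_z+\nu_w)/2$.

Put $B_n=[2^n,2^{n+1})$ for $n\geq0$. For a locally finite complex measure $\sigma$ define
\[W_n(\sigma;\eta)=\sup\sum_J|\sigma(J)|^2,\]
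where the supremum is over finite families of disjoint intervals $J\subset B_n$ of length at most $\eta$. Points count as intervals. The first part of the next lemma is a form of Gallagher's lemma.

\begin{lemma}\label{lem:gal}
Let $\sigma$ be a finite complex measure on $[1,\infty)$, let $\hat\sigma(s)=\int e^{its}d\sigma(t)$, and let $L\geq1$. Then
\[\frac1L\int_{-2L}^{2L}|\hat\sigma(s)|^2ds\ll\sum_{n\geq0}W_n(\sigma;1/L).\]
If $\sigma\geq0$, then
\[\frac1L\int_{-L}^L|\hat\sigma(s)|^2ds\asymp\iint_{|t-t'|\leq1/L}d\sigma(t)\,d\sigma(t').\]
\end{lemma}

\begin{proof}
The Fourier transform of $x\mapsto\sigma([x,x+1/L))$ has modulus $|\hat\sigma(s)|\,|2\sin(s/2L)/s|$. Plancherel's theorem gives
\[\frac1L\int_{-2L}^{2L}|\hat\sigma|^2ds\ll L\int_\RR|\sigma([x,x+1/L))|^2dx.\]
The right side is an average of sums $\sum_J|\sigma(J)|^2$ over partitions into intervals of length $1/L$, and each such interval meets at most two of the $B_n$. This proves the first claim.

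If $\sigma\geq0$, the right side is also at most the double integral. The reverse inequality follows from
\[\frac1L\int_{-L}^L\Big(1-\frac{|s|}L\Big)|\hat\sigma|^2ds=\iint\Big(\frac{\sin(L(t-t')/2)}{L(t-t')/2}\Big)^2d\sigma(t)\,d\sigma(t').\qedhere\]
\end{proof}

\section{Analysis of two Selberg--Harish-Chandra transforms}

\subsection{The disc}
Let $h_s$ be the transform of the kernel $(2\sinh s)^{-1/2}\mathbf 1_{\rho\leq s}$. Stirling's formula gives, for $t\geq1$,
\begin{equation}\label{stirling}
r(t)=2\sqrt\pi\,e^{-3\pi i/4}t^{-3/2}+O(t^{-5/2}),\qquad r'(t)\ll t^{-5/2}.
\end{equation}

\begin{lemma}\label{lem:disc}
For $s\geq1$ and $t>0$,
\begin{equation}\label{hs}
h_s(t)=\Re\big(r(t)e^{its}\big)+O\big(e^{-2s}t^{-1}(1+t)^{-3/2}\big).
\end{equation}
As $s\to\infty$ we have, uniformly for $z,w$ in compact sets,
\begin{equation}\label{low}
\sum_{t_j\in[0,i/2]}h_s(t_j)\phi_j(z)\phi_j(w)+\frac1{2\pi}\int_0^1h_s(t)\mathcal E(t)\,dt=\frac{M(s,z,w)}{\sqrt{2\sinh s}}+o(1).
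\end{equation}
\end{lemma}

\begin{proof}
The integral representation of Phillips and Rudnick (see \cite[Section 3]{CR}) is
\[h_s(t)=\Re\Big(-4ie^{its}\int_0^\infty(1-e^{iv})^{1/2}\Big(\frac{1-e^{-2s-iv}}{1-e^{-2s}}\Big)^{1/2}e^{-tv}dv\Big),\]
and $-4i\int_0^\infty(1-e^{iv})^{1/2}e^{-tv}dv=r(t)$. The second square root is $1+O(e^{-2s}\min(1,v))$, which gives \eqref{hs}.

The terms with $t_j\in[0,i/2]$ give the discrete part of $M$, by the expansions in \cite[Section 4]{CR}. For $0<t\leq1$ the function $r(t)-4/(it)$ is smooth up to $t=0$, and $h_s(t)\ll s$. So the error in \eqref{hs} is $O(\min(s,e^{-2s}/t))$, and its integral tends to zero. By the Riemann--Lebesgue lemma the second term in \eqref{low} equals
\[\frac2\pi\int_0^1\frac{\sin ts}t\,\mathcal E(t)\,dt+o(1)=\mathcal E(0)+o(1).\qedhere\]
\end{proof}

\subsection{Short spectral windows}\label{sec:window}
Fix an even function $\beta\geq0$ on $\RR$ with $\beta\geq1$ on $[-10,10]$, which is the Fourier transform of a real even function in $C_c^\infty(-1/2,1/2)$. For $R\geq10$ and $1\leq L\leq\frac12\log R$ put
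\[h(t)=\beta(L(t-R))+\beta(L(t+R)).\]
This function is real on the real and on the imaginary axis. Its point-pair invariant is smooth and supported in $\rho\leq L/2$. Let $k$ be the point-pair invariant of $h^2$, which is supported in $\rho\leq L$.

\begin{lemma}\label{lem:kernel}
There is a fixed $a\in C_c^\infty(-1,1)$ such that, for $\rho>0$,
\begin{equation}\label{kasym}
k(\rho)=\frac{R^{1/2}}{L\sqrt{\sinh\rho}}\Big(a(\rho/L)\cos(R\rho-\pi/4)+O\Big(\frac{1+\rho^{-1}}R\Big)\Big).
\end{equation}
Moreover,
\begin{equation}\label{kbound}
k(\rho)\ll\min\Big(\frac RL,\frac{R^{1/2}}{L\sqrt{\sinh\rho}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take $a(x)=(2\pi^3)^{-1/2}\int_\RR\beta(u)^2\cos(ux)\,du$. We may assume $\rho\leq L$. In \eqref{shc} we can replace $h(t)^2\tanh(\pi t)$ by $\beta(L(t-R))^2$ and restrict to $|t-R|\leq R/2$, at the cost of $O(R^{-5})$. Inserting \eqref{hilb} and substituting $t=R+u/L$ gives \eqref{kasym}, since $\beta$ is even.

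The bound $R/L$ follows from $|\varphi_t|\leq1$. It implies the other bound when $R\rho\leq1$, and \eqref{kasym} does so when $R\rho>1$.
\end{proof}

\begin{lemma}\label{lem:berard}
Let $J\subset B_n$ be an interval of length $|J|\leq1$. Then $\nu_z(J)\ll2^ny(z)$ for all $z$. For $z$ in a compact set,
\[\nu_z(J)\ll2^n\Big(|J|+\frac1{n+1}\Big).\]
\end{lemma}

\begin{proof}
This is B\'erard's argument. By \eqref{localweyl} we may assume that $n$ is large. Since $h^2\geq0$ on the whole spectrum, the pre-trace formula and \eqref{kbound} give
\[\nu_z([R,R+1/L])\leq\sum_\gamma k(d(z,\gamma z))\ll\frac RL\,N(1,z,z)+\frac{R^{1/2}}L\,N(L,z,z).\]
For the first claim take $L=1$. For the second take $L=\frac12\log R$, use $N(L,z,z)\ll e^L$, and cover $J$ by such windows.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $g$ be measurable with $|g(t)|\leq g_nt^{-3/2}$ on $B_n$, where $\sum g_n2^{n/2}<\infty$. For any interval $I$ of length $L\geq1$, and $z,w$ in a compact set,
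\[\frac1L\int_I\Big|\int_{[1,\infty)}g(t)e^{its}d\nu_{z,w}(t)\Big|^2ds\ll\sum_{n\geq0}g_n^2\Big(\frac1{n+1}+\frac1L\Big).\]
\end{lemma}

\begin{proof}
Multiplying $g$ by a character, we may take $I=[0,L]$. Apply Lemma \ref{lem:gal}, and bound $\sum_J|\nu_{z,w}|(J)^2$ by $|\nu_{z,w}|(B_n)\max_J|\nu_{z,w}|(J)$. The claim follows from \eqref{localweyl} and Lemma \ref{lem:berard}.
\end{proof}

\section{Smoothing}

Fix an even $\psi\in C_c^\infty(-1,1)$ with $\psi\geq0$, $\hat\psi\geq0$ and $\hat\psi(0)=1$. Given $T\geq3$ put $\delta=e^{-2T}$, and for a measure $\sigma$ on $(0,\infty)$ write
\[F_T(s,\sigma)=\int r(t)\,\hat\psi(\delta t)\,e^{its}\,d\sigma(t).\]

\begin{prop}\label{prop:smooth}
Let $z,w$ lie in a compact set. For $3\leq s\leq2T$,
\begin{equation}\label{explicit}
\big|e(s,z,w)-\Re F_T(s,\nu_{z,w})\big|\leq\xi(s)+D_T(s).
\end{equation}
Here $\xi$ is bounded, tends to zero as $s\to\infty$, and does not depend on $T,z,w$. The function $D_T$ satisfies $\int_ID_T(s)^2ds\ll1$ on every interval $I$ of length $2T$. The same holds for $e_\Omega$ and $\nu_\Omega$.
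\end{prop}

\begin{proof}
Let $\tilde e=(N-M)/\sqrt{2\sinh s}$, so that $e-\tilde e\ll e^{-s}$, and let $\psi_\delta(v)=\delta^{-1}\psi(v/\delta)$. Convolving the kernel of the disc with $\psi_\delta$ in the variable $s$ gives a smooth compactly supported point-pair invariant. We apply the pre-trace formula to it. The error in \eqref{hs} is integrable against $|\nu_{z,w}|$ by \eqref{localweyl}, so Lemma \ref{lem:disc} gives
\[(\tilde e*\psi_\delta)(s)=\Re F_T(s,\nu_{z,w})+o(1).\]
The last term is bounded for $s\geq2$ and tends to zero as $s\to\infty$, uniformly in $\delta,z,w$.

Since $N$ is nondecreasing and $N,M,\partial_sM\ll e^s$, we have $\tilde e(s)\leq\tilde e(s')+O(\delta e^{s/2})$ for $s\leq s'\leq s+2\delta$. Therefore
\[(\tilde e*\psi_\delta)(s-\delta)-O(\delta e^{s/2})\leq\tilde e(s)\leq(\tilde e*\psi_\delta)(s+\delta)+O(\delta e^{s/2}).\]
In our range $\delta e^{s/2}\leq e^{-s/2}$. This proves \eqref{explicit} with
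\[D_T(s)=\sum_\pm|F_T(s\pm\delta,\nu_{z,w})-F_T(s,\nu_{z,w})|.\]

The finitely many $t_j\in(0,1)$ contribute $O(\delta)$ to $D_T$. For the rest use Lemma \ref{lem:mean} with $g_n\ll\delta2^n(1+\delta2^n)^{-2}$. We have $\sum g_n^2\ll1$, and the terms with $n\leq T$ add up to $O(e^{-T})$. Hence the mean of $D_T^2$ over $I$ is $O(1/T)$. The statement for $e_\Omega$ follows by averaging and Minkowski's inequality.
\end{proof}

\section{Estimating the mean square}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By Proposition \ref{prop:smooth} it suffices to treat $F_T(s,\nu_{z,w})$. The $t_j\in(0,1)$ contribute $O(1)$. By Lemma \ref{lem:mean} the remaining part has mean square
\[\ll\sum_{n\geq0}(1+\delta2^n)^{-4}\Big(\frac1{n+1}+\frac1L\Big)\ll\log T+\frac TL.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\nu$ be $\nu_z$ or $\nu_\Omega$, and let $u$ be the corresponding remainder. Consider the positive measure $d\sigma=\mathbf 1_{t\geq1}t^{-3/2}\hat\psi(\delta t)\,d\nu$, and put $\omega=e^{-3\pi i/4}$. By \eqref{stirling} we have $F_T(s,\nu)=2\sqrt\pi\,\omega\hat\sigma(s)+O(1)$. Lemma \ref{lem:mean} gives $\int_0^3|\hat\sigma|^2ds\ll T$, so Proposition \ref{prop:smooth} yields
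\[\Big(\frac1T\int_0^Tu^2ds\Big)^{1/2}=2\sqrt\pi\Big(\frac1T\int_0^T(\Re\,\omega\hat\sigma)^2ds\Big)^{1/2}+O(1).\]
Now $2(\Re\,\omega\hat\sigma)^2=|\hat\sigma|^2+\Re(\omega^2\hat\sigma^2)$, and by \eqref{localweyl}
\[\int_0^T\hat\sigma^2ds\ll\iint\frac{d\sigma(t)\,d\sigma(t')}{t+t'}\ll\sum_{0\leq m\leq n}2^{(m-n)/2}(1+\delta2^n)^{-2}\ll T.\]
As $|\hat\sigma|$ is even, Lemma \ref{lem:gal} shows that
\[1+\frac1T\int_0^Tu^2ds\asymp1+\iint_{|t-t'|\leq1/T}d\sigma(t)\,d\sigma(t').\]
For $t\leq e^T$ we have $\hat\psi(\delta t)\asymp1$. By Lemma \ref{lem:berard}, the pairs with $\max(t,t')>e^T$ contribute $\ll T^{-1}\sum_n(1+\delta2^n)^{-2}\ll1$. This proves the theorem.
\end{proof}

\section{Fluctuations of the spectral measure}\label{sec:fluct}

Fix a compact set $\Omega'\supset\Omega$ in $\Gamma\backslash\HH$, and put $\sigma_z=\nu_z-\nu_\Omega$. Throughout this section $n$ is sufficiently large. Let $\Omega_n$ be the set of points within distance $n$ of $\Omega'$, and define the measure
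\[m_n=\int_{\Omega_n}\nu_z\,d\mu(z).\]
For cocompact $\Gamma$ this simply counts eigenvalues. Since $\int_{\Omega_n}y\,d\mu\ll n$, we get from \eqref{localweyl} and Lemma \ref{lem:berard} that
\begin{equation}\label{mn}
m_n(B_n)\ll4^n,\qquad m_n(J)\ll n2^n\quad(J\subset B_n\text{ an interval},\ |J|\leq1).
\end{equation}

\subsection{The square of the automorphic kernel}

\begin{lemma}\label{lem:square}
Let $R$ be large and $L=10^{-3}\log R$. Let $k$ be as in Section \ref{sec:window}, and $K(z,w)=\sum_\gamma k(d(z,\gamma w))$. If $f\in L^2(\Gamma\backslash\HH)$ is real, supported in $\Omega'$ and of mean zero, then
\[\iint f(z)f(w)K(z,w)^2\,d\mu(z)\,d\mu(w)\ll\frac R{L^2}\|f\|_2^2.\]
\end{lemma}

\begin{proof}
We expand $K^2$ as a sum over pairs $\gamma,\gamma'$. The terms with $\gamma=\gamma'$ form the automorphic kernel of $k^2$. On functions of mean zero the spectrum satisfies $|\Im t|\leq1/2-\kappa$ for some $0<\kappa<1/2$. There, by \eqref{shc} and \eqref{kbound}, the transform of $k^2$ is
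\[\ll\frac R{L^2}\int_0^\infty e^{-\kappa\rho}d\rho\ll\frac R{L^2}.\]
These terms are therefore acceptable.

Lift $\Omega'$ to a bounded set $U\subset\HH$. Only $O(e^{2L})=O(R^{1/500})$ pairs $\gamma\neq\gamma'$ contribute. Fix one of them, and write $\rho=d(z,\gamma w)$ and $\rho'=d(z,\gamma'w)$. It suffices to prove
\begin{equation}\label{cross}
\iint_{U\times U}f(z)f(w)\,k(\rho)k(\rho')\,d\mu(z)\,d\mu(w)\ll R^{1-1/400}\|f\|_2^2.
\end{equation}
Put $\eta=R^{-1/100}$ and $\lambda=R^{-2/5}$.

\emph{Degenerate triangles.} Let $Z_1\subset U\times U$ be the set where $d(\gamma w,\gamma'w)\leq\eta$. Let $Z_2$ consist of the other pairs for which $z$ lies within $\eta$ of the complete geodesic through $\gamma w$ and $\gamma'w$.

By discreteness, a pair in $Z_1$ has $w$ within $O(\eta)$ of one of finitely many elliptic fixed points. So the sections of $Z_1$ with $z$ fixed have measure $O(\eta)$. The same is true of the sections of $Z_2$ with $w$ fixed.

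By \eqref{kbound} we have $k(\rho)k(\rho')\ll R(1/\rho+1/\rho')$. The integral of $1/\rho+1/\rho'$ in either variable is $O(1)$ over $U$, and $O(\eta^{1/2})$ over a set of measure $O(\eta)$. By Schur's test, the integral of the absolute value of the integrand in \eqref{cross} over $Z_1\cup Z_2$ is
\[\ll R\eta^{1/4}\|f\|_2^2=R^{1-1/400}\|f\|_2^2.\]

\emph{Nondegenerate triangles.} We use the Euclidean coordinates of the upper half-plane, in which lengths and areas near $U$ are comparable to hyperbolic ones. Cover $U$ by $O(\lambda^{-2})$ disjoint squares of side $\lambda$. It remains to treat the products $Q\times Q'$ of two squares that contain a point $(z_0,w_0)\in U^2\setminus(Z_1\cup Z_2)$. We may assume that $\eta/2\leq\rho,\rho'\leq L+1$ on $Q\times Q'$, since otherwise the integrand vanishes there.

The amplitude $a(\rho/L)/(L\sqrt{\sinh\rho})$ in \eqref{kasym} is $O(\eta^{-1/2})$, and its derivative is $O(\eta^{-3/2})$. Hence on $Q\times Q'$
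\begin{equation}\label{freeze}
k(\rho)k(\rho')=R\sum_{\Phi=\pm\rho\pm\rho'}c_\Phi e^{iR\Phi}+O(R\lambda\eta^{-2}),
\end{equation}
with constants $c_\Phi\ll\eta^{-1}$.

On a bounded set the derivatives of $\cosh\rho$ of order at most three are $O(\cosh\rho)$, uniformly in $\gamma$. By the chain rule the third derivatives of $\rho$, and likewise of $\rho'$, are $O(\eta^{-5})$. Taylor's formula gives
\begin{equation}\label{taylor}
\Phi(z_0+x,w_0+x')=\Phi_1(x)+\Phi_2(x')+B(x,x')+O(\lambda^3\eta^{-5}),
\end{equation}
where $\Phi_1,\Phi_2$ are real polynomials and $B$ is the mixed Hessian of $\Phi$ at $(z_0,w_0)$.

We claim that $\|B\|\gg\eta^3$. The mixed Hessian of the distance function is $\pm(\mathbf n\otimes\mathbf n')/\sinh\rho$, where $\mathbf n,\mathbf n'$ are unit normals to the connecting segment at its two ends. Let $v$ be the unit vector at $z_0$ pointing to $\gamma'w_0$. It annihilates the mixed Hessian of $\rho'$, so
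\[\|B(v,\cdot)\|\asymp\frac{\sin\theta}{\sinh\rho},\]
where $\theta$ is the angle at $z_0$ of the triangle $z_0,\gamma w_0,\gamma'w_0$. Let $\rho''$ be the opposite side and $\ell$ the altitude from $z_0$. Both exceed $\eta$, and the sine rule gives
\[\sinh\rho\,\sinh\rho'\,\sin\theta=\sinh\rho''\,\sinh\ell\geq\eta^2.\]
Thus $\|B\|\gg\eta^2e^{-3L}\geq\eta^3$, as claimed.

If $f_1,f_2$ are supported in squares of side $\lambda$, then
\[\iint f_1(x)f_2(x')e^{iRB(x,x')}dx\,dx'\ll\lambda(R\|B\|)^{-1/2}\|f_1\|_2\|f_2\|_2.\]
To see this, diagonalize $B$ by orthogonal changes of $x$ and $x'$. Then apply Plancherel's theorem in the coordinates of the larger singular value, and the Cauchy--Schwarz inequality in the other two.

By \eqref{freeze} and \eqref{taylor}, the contribution of $Q\times Q'$ to \eqref{cross} is therefore
\[\ll R\lambda^2\Big(\eta^{-1}(R\lambda^2\eta^3)^{-1/2}+R\lambda^3\eta^{-6}+\lambda\eta^{-2}\Big)\|f\mathbf 1_Q\|_2\|f\mathbf 1_{Q'}\|_2.\]
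The bracket is $O(R^{-3/40})$, and $\sum_{Q,Q'}\|f\mathbf 1_Q\|_2\|f\mathbf 1_{Q'}\|_2\ll\lambda^{-2}\|f\|_2^2$. This proves \eqref{cross}.
\end{proof}

\subsection{A single spectral set}

\begin{prop}\label{prop:set}
If $A\subset B_n$ is a Borel set of diameter at most $5/n$, then
\[\int_{\Omega'}\sigma_z(A)^2\,d\mu(z)\ll\frac{2^n}{n^2}\,m_n(A).\]
\end{prop}

\begin{proof}
For real $g\in L^2(\Omega')$ put $f=g-\mu(\Omega)^{-1}(\int g\,d\mu)\mathbf 1_\Omega$. Then $f$ has mean zero, $\|f\|_2\ll\|g\|_2$, and $\int g(z)\sigma_z(A)\,d\mu=\int f(z)\nu_z(A)\,d\mu$.

Take $R=\inf A$ and $L=10^{-3}\log R$, so that the function $h$ of Section \ref{sec:window} satisfies $h\geq1$ on $A$. Let $v_z$ be the automorphic kernel of $h$ with one variable equal to $z$. For $z\in\Omega'$ it is supported in $\Omega_n$, and $\langle v_z,v_w\rangle=K(z,w)$.

Let $C$ be the operator on $L^2(\Gamma\backslash\HH)$ with spectral multiplier $h^{-2}$ on $A$ and $0$ elsewhere. Parseval's identity gives $\nu_z(A)=\langle Cv_z,v_z\rangle$. Hence
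\[\int f(z)\nu_z(A)\,d\mu(z)=\operatorname{tr}(CS),\qquad S=\int f(z)\,\langle\,\cdot\,,v_z\rangle\,v_z\,d\mu(z).\]
The operator $S$ is of trace class and $S=S\mathbf 1_{\Omega_n}$. So the trace is bounded in absolute value by the product $\|\mathbf 1_{\Omega_n}C\|_{\mathrm{HS}}\|S\|_{\mathrm{HS}}$ of Hilbert--Schmidt norms. By Parseval's identity again,
\[\|\mathbf 1_{\Omega_n}C\|_{\mathrm{HS}}^2=\int_{\Omega_n}\int_Ah^{-4}\,d\nu_z\,d\mu(z)\leq m_n(A).\]
Finally, $\|S\|_{\mathrm{HS}}^2$ is the double integral of Lemma \ref{lem:square}, and so is $\ll2^nn^{-2}\|g\|_2^2$. The proposition follows by duality.
\end{proof}

\subsection{All partitions at once}
To let $T\to\infty$ at a fixed centre, we need a bound that is uniform in the partition. The Rademacher--Menshov argument, applied to individual eigenvalues, would lose a factor $n^2$. We apply it only to $O(n^3)$ groups in each window, and use the positivity of $\nu_z$ inside the groups.

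\begin{prop}\label{prop:var}
For almost every $z\in\Omega'$,
\[\sum_{n\geq1}8^{-n}\,W_n(\sigma_z;5/n)<\infty.\]
\end{prop}

\begin{proof}
Each term is finite, so we may take $n$ large. Cut $B_n$ into half-open intervals $I$ of length $5/n$, the last one possibly shorter. An interval of length at most $5/n$ meets at most two of them. Thus $W_n(\sigma_z;5/n)\leq2\sum_IV_I(z)$, where $V_I(z)$ is the supremum of $\sum_J\sigma_z(J)^2$ over families of disjoint intervals $J\subset I$.

Put $\tau=2^n/n^2$. We split $I$ into consecutive intervals $A_1,\dots,A_q$, each of which is a single point or satisfies $m_n(A_i)\leq\tau$. To do so, start at the left endpoint and take alternately a point and the longest open interval of mass at most $\tau$. Each open interval except the last has, together with its right endpoint, mass at least $\tau$. By \eqref{mn} we obtain $q\ll1+m_n(I)/\tau\ll n^3$.

Call the union of the $A_i$ with $a2^b<i\leq(a+1)2^b$ a dyadic block, where $a,b\geq0$ are integers and $2^b\leq q$. An interval $J\subset I$ is a disjoint union of $O(\log n)$ dyadic blocks and at most two nonempty proper subsets of sets $A_i$. Such $A_i$ are not points, so they have mass at most $\tau$. Disjoint intervals $J$ use different blocks. By the Cauchy--Schwarz inequality,
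\begin{equation}\label{chain}
V_I(z)\ll\log n\sum_{G\text{ dyadic block}}\sigma_z(G)^2+\sum_{m_n(A_i)\leq\tau}|\sigma_z|(A_i)^2.
\end{equation}
In the last sum, positivity gives
\[|\sigma_z|(A_i)\leq\nu_z(A_i)+\nu_\Omega(A_i)\leq|\sigma_z(A_i)|+2\nu_\Omega(A_i),\]
and $\nu_\Omega(A_i)^2\ll m_n(A_i)^2\leq\tau\,m_n(A_i)$.

Each point of $I$ lies in $O(\log n)$ blocks. By Proposition \ref{prop:set}, the right side of \eqref{chain} has integral $O(\tau(\log n)^2m_n(I))$ over $\Omega'$. Summing over $I$ and using \eqref{mn}, we see that $8^{-n}W_n(\sigma_z;5/n)$ has a measurable majorant with integral $O((\log n)^2/n^2)$. This is summable in $n$, and the proposition follows by monotone convergence.
\end{proof}

\section{Variance and limiting distribution}

A function $u$ on $[0,\infty)$ is \emph{$B^2$-almost periodic} if there are trigonometric polynomials $p$ that make $\limsup_{T\to\infty}T^{-1}\int_0^T|u-p|^2ds$ arbitrarily small. A real function with this property has a limiting distribution \cite[Theorem 2.9]{ANS}.

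\begin{prop}\label{prop:ap}
Let $u$ be a real linear combination of $e(s,z,z)$ and $e_\Omega(s)$, and let $\sigma$ be the same combination of $\nu_z$ and $\nu_\Omega$. Suppose that, for some real $c$, the measure $\sigma'=\sigma-c\,t\,dt$ satisfies
\[\sum_{n\geq1}8^{-n}W_n(\sigma';5/n)<\infty.\]
Then $u$ is $B^2$-almost periodic, and
\[\lim_{T\to\infty}\frac1T\int_T^{2T}u(s)^2ds=\frac12\sideset{}{'}\sum_{t_j>0}|r(t_j)|^2\sigma(\{t_j\})^2<\infty.\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:smooth}, the mean square of $u-\Re F_T(\cdot,\sigma)$ over $[T,2T]$ tends to zero. Fix $m\geq1$, and split the integral defining $F_T$ at $t=2^m$.

On $(0,2^m)$ we have $\hat\psi(\delta t)\to1$ uniformly. The absolutely continuous part of $\sigma$ contributes $o(1)$ by the Riemann--Lebesgue lemma. The atoms contribute $p_m(s)+o(1)$ to $\Re F_T$, where
\[p_m(s)=\sideset{}{'}\sum_{0<t_j<2^m}\sigma(\{t_j\})\,\Re\big(r(t_j)e^{it_js}\big).\]

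On $[2^m,\infty)$ the measure $c\,t\,dt$ contributes $O(1/s)$. This follows by integration by parts, because $t\,r(t)\hat\psi(\delta t)$ has bounded variation there, uniformly in $\delta$.

It remains to treat $\sigma'$ on the $B_n$ with $n\geq m$. For $n>5T$ we have $\delta2^n\geq2^{n/3}$, so these ranges contribute $o(1)$ in absolute value. For $n\leq5T$ we have $1/T\leq5/n$. By \eqref{stirling}, an interval $J\subset B_n$ of length at most $1/T$ satisfies
\[\int_Jr(t)\hat\psi(\delta t)\,d\sigma'(t)\ll2^{-3n/2}|\sigma'(J)|+2^{-5n/2}|\sigma'|(J).\]
For disjoint such intervals $\sum_J|\sigma'|(J)^2\ll8^n$, by \eqref{localweyl} and Lemma \ref{lem:berard}. Lemma \ref{lem:gal} now gives
\[\limsup_{T\to\infty}\frac1T\int_T^{2T}(u-p_m)^2ds\ll\sum_{n\geq m}\big(8^{-n}W_n(\sigma';5/n)+4^{-n}\big).\]
The right side tends to zero as $m\to\infty$. A dyadic decomposition gives the same bound for means over $[0,T]$, so $u$ is $B^2$-almost periodic.

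The asymptotic mean square of $p_m$ is the partial sum over $t_j<2^m$ of the series in the statement. The triangle inequality shows that these partial sums are bounded and that their limit is the variance of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:centre}]
By Proposition \ref{prop:var}, for almost every $z\in\Omega'$ we can apply Proposition \ref{prop:ap} with $\sigma=\sigma_z$ and $c=0$. Now exhaust $\Gamma\backslash\HH$ by countably many compact sets $\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Take $\Omega=\Gamma\backslash\HH$, so that $\nu_\Omega=\mu(\Omega)^{-1}\sum_{t_j>0}\delta_{t_j}$.

(1) By Theorem \ref{thm:centre}, the mean square of $e(s,z,z)-e_\Omega(s)$ over $[0,T]$ is bounded for almost every $z$. The claim follows from Theorem \ref{thm:order} for $e_\Omega$.

(2) Put $\sigma'=\nu_\Omega-t\,dt/2\pi$. By \eqref{weyl}, for $n\geq2$,
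\[W_n(\sigma';5/n)\leq|\sigma'|(B_n)\,\sup_{J\subset B_n}|\sigma'(J)|\ll\frac{8^n}{n(\log n)^{1+\eps}}.\]
Also $W_n(\sigma'+\sigma_z;5/n)\leq2W_n(\sigma';5/n)+2W_n(\sigma_z;5/n)$. By Proposition \ref{prop:var}, for almost every $z$ we can apply Proposition \ref{prop:ap} with $\sigma=\nu_z$ and $c=1/2\pi$.

(3) If $\mathcal V(T)$ is bounded, then so is the mean square over $[0,T]$, and hence $P(\nu_z,T)$ by Theorem \ref{thm:order}. Keeping only the terms with $t=t'$ shows that $\sum'_{t_j\geq1}b_j(z,z)^2t_j^{-3}<\infty$. For large $n$, the local Weyl law and the Cauchy--Schwarz inequality give
\[16^n\ll\nu_z(B_n)^2\leq D(2^n)\sideset{}{'}\sum_{t_j\in B_n}b_j(z,z)^2.\]
Therefore $\sum_{n\geq n_0}2^n/D(2^n)$ converges. The last assertion follows because $\sum1/(n\log n)$ diverges.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ANS} A. Akbary, N. Ng and M. Shahabi, \emph{Limiting distributions of the classical error terms of prime number theory}, Q. J. Math. 65 (2014).
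\bibitem{Ber} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977).
\bibitem{Bir} A. Bir\'o, \emph{Local square mean in the hyperbolic circle problem}, arXiv:2403.16113.
\bibitem{Cha} F. Chamizo, \emph{Some applications of large sieve in Riemann surfaces}, Acta Arith. 77 (1996).
\bibitem{CCLR} D. Chatzakos, G. Cherubini, S. Lester and M. S. Risager, \emph{The hyperbolic circle problem over Heegner points}, arXiv:2506.13883.
\bibitem{CD} D. Chatzakos and P. Dimakis, \emph{Square root cancellation in the hyperbolic lattice counting problem over cocompact groups}, arXiv:2609.33829.
\bibitem{Che} G. Cherubini, \emph{Almost periodic functions and hyperbolic counting}, Int. J. Number Theory 14 (2018).
\bibitem{CR} G. Cherubini and M. S. Risager, \emph{On the variance of the error term in the hyperbolic circle problem}, arXiv:1512.04779.
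\bibitem{Cra} H. Cram\'er, \emph{\"Uber zwei S\"atze des Herrn G. H. Hardy}, Math. Z. 15 (1922).
\bibitem{Gal} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970).
\bibitem{Iwa} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem{PeR} Y. N. Petridis and M. S. Risager, \emph{Local average in hyperbolic lattice point counting}, arXiv:1408.5743.
\bibitem{PR} R. Phillips and Z. Rudnick, \emph{The circle problem in the hyperbolic plane}, J. Funct. Anal. 121 (1994).
\bibitem{Zel} S. Zelditch, \emph{On the rate of quantum ergodicity I: Upper bounds}, Comm. Math. Phys. 160 (1994).
\end{thebibliography}

\end{document}
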